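\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{df}{Def}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\newtheorem{conv}[df]{Convention}

\newcommand{\eloise}{\exists \text{loise}}
\newcommand{\abelard}{\forall \text{belard}}

\title{On broken signalling sequences in IF logic:\\
a short proof of Barbero's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barbero proved that a declaration of independence between two existential
quantifiers of an IF prefix can affect truth values exactly when the two
quantifiers end a broken signalling sequence. We give a short, self-contained
proof. The iterated substitution of strategy functions, on which the original
argument rests, is replaced by a comparison of two plays: a disagreement between
them, traced backwards, is a broken signalling sequence.

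The same argument yields the versions of the theorem for equilibrium semantics
and for non-prenex sentences.
\end{abstract}

\section*{Introduction and overview}

In Independence-Friendly (IF) logic (\cite{HinSan89}; see \cite{ManSanSev2011}
for a textbook account) a quantifier $(\exists y/Y)$ asks the verifier,
$\eloise$, to choose $y$ without looking at the variables in $Y$. When one of
these was chosen by $\eloise$ herself, the prohibition may cost her nothing.
Janssen's sentence (\cite{Jan2002})
\begin{equation} \label{JAN}
\exists x(\exists y/\{x\})(x=y)
\end{equation}
is valid, since she can play the same constant twice. On the other hand,
\begin{equation} \label{HOD}
\forall v\exists x(\exists y/\{v,x\})(v=y)
\end{equation}
is true only in one-element structures, while deleting $x$ from the slash set
turns it into a valid sentence, due to Hodges (\cite{Hod97}): the value of $v$
can then be passed to $y$ through $x$.

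Barbero (\cite[Theorem 4.3]{Bar2012})\footnote{Numbering and comparisons refer
to the arXiv version.} found the syntactical pattern that separates prefixes
like that of \eqref{HOD} from prefixes like that of \eqref{JAN}, and called it a
\emph{broken signalling sequence}. The harder half of his theorem says that, in
the absence of the pattern, hiding $x$ from $y$ is harmless. He proves it by
building a term that computes $y$ from permitted variables. Strategy functions
are substituted into one another in stages; the variables which appear are
indexed by sequences of numbers and sorted into two classes at each stage; and
the final term is searched for forbidden variables. Falsity is treated
separately.

The purpose of this paper is to show that no such construction is needed. A
strategy can be reproduced without looking at $x$ unless two of its plays agree
on the permitted variables and disagree on $y$. But every disagreement on a move
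of $\eloise$ is caused by an earlier disagreement, and following the causes back
to a move of her opponent produces the pattern. Truth and falsity are covered at
once. For the other half of the theorem we keep Barbero's sentence, with fewer
conjuncts, and his copying strategy; there only the verification is shortened.

The ingredients have precedents. Checking independence only on the assignments
that a strategy actually reaches is the viewpoint of Hodges' semantics
(\cite{Hod97}). It also underlies the inflation of information sets of Thompson
and Dalkey (\cite{Tho52}, \cite{Dal53}; see \cite{Dec2006} for IF logic). That
known variables determine further ones along a graph is familiar from Bayesian
networks (\cite{GeiVerPea90}) and from the \emph{implied variables} of decision
problems (\cite{LeeBar2020}; see \cite[Definition 6]{CarLeeEva2024}); our
backward step is the contrapositive of that observation. No result from these
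works, or from \cite{Bar2012}, is assumed below.

Sections \ref{IFL} and \ref{DEFS} contain the definitions, and section
\ref{MAIN} the whole proof. Sections \ref{EQU} and \ref{TREE} recover Barbero's
two extensions of the theorem.

\section{IF logic} \label{IFL}

\textbf{IF formulas} are built from atomic and negated atomic formulas by means
of $\land$, $\lor$ and the quantifiers $(\exists v/V)$ and $(\forall v/V)$,
where the \textbf{slash set} $V$ is a finite set of variables.

\begin{conv}
As in \cite{Bar2012}, no variable of a sentence or prefix is quantified twice,
and a variable occurs in a slash set only within the scope of its own
quantifier. We may thus speak of existential and universal variables.
\end{conv}

\begin{df}
We write $u\prec v$ if the quantifier $(Qv/V)$ lies in the scope of the
quantifier of $u$. If moreover $u\notin V$, we say that $v$ \textbf{sees} $u$.
\end{df}

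The game $G(\varphi,M)$ descends the syntactical tree of the sentence $\varphi$.
Player $\eloise$ picks disjuncts and values in $M$ for the existential
variables; $\abelard$ picks conjuncts and values for the universal ones. The
resulting sequence of choices is a \textbf{play} $p$, and $p(v)$ is the value it
gives to $v$. It is won by $\eloise$ if the literal at which it ends holds, and
by $\abelard$ otherwise.

\begin{df}
A \textbf{strategy} for a player provides, for each of the player's variables
$v$, a function $f_v$ which computes the value of $v$ from the values of the
variables that $v$ sees; and, for each of the player's connectives, a function
which computes ``left'' or ``right'' from the values chosen so far.
\end{df}

Strategies $\sigma$ for $\eloise$ and $\tau$ for $\abelard$ are obeyed by
exactly one play $z_{\sigma\tau}$. The plays $z_{\sigma\tau}$, as $\tau$ varies,
are the \textbf{$\sigma$-plays}.

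\begin{df}
A strategy is \textbf{winning} if it wins against all strategies of the
opponent. The \textbf{truth value} of $\varphi$ in $M$ is \textbf{true} if
$\eloise$ has a winning strategy in $G(\varphi,M)$, \textbf{false} if $\abelard$
has one, and \textbf{undetermined} if neither has.
\end{df}

\section{Relevance and signalling} \label{DEFS}

Fix a quantifier prefix $\vec Q$ containing $(\exists x/X)$ and $(\exists y/Y)$,
with $x\prec y$ and $x\in Y$. For a sentence $\varphi=\vec Q\psi$, where $\psi$
may contain further quantifiers, let $\varphi^{y\leftarrow x}$ be the result of
deleting $x$ from $Y$. The next two notions are those of \cite{Bar2012}.

\begin{df}
The declaration $x\in Y$ is \textbf{relevant} in $\vec Q$ if, for some sentence
$\varphi=\vec Q\psi$, the truth values of $\varphi$ and
$\varphi^{y\leftarrow x}$ differ in some structure.
\end{df}

\begin{df}
A \textbf{broken signalling sequence} ending in $x,y$ is a sequence of variables
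$v_k\prec\dots\prec v_1\prec v_0\prec y$, with $v_0=x$ and $k\geq 1$, such
that:\\
1) $v_k$ is universal and $v_{k-1},\dots,v_0$ are existential;\\
2) $v_i$ sees $v_{i+1}$, for $0\leq i<k$;\\
3) $v_0,\dots,v_k\in Y$.
\end{df}

\section{The characterization theorem} \label{MAIN}

\begin{teo}[Barbero] \label{THM}
The declaration $x\in Y$ is relevant in $\vec Q$ if and only if $\vec Q$
contains a broken signalling sequence ending in $x,y$.
\end{teo}

\begin{proof}
Let $D=\{u \mid u\prec y,\ u\notin Y\}$ be the set of variables that $y$ sees in
$\vec Q$.

\medskip\noindent
$\Longleftarrow$) Let $v_k,\dots,v_0,y$ be such a sequence. Let $E$ be the set
of existential variables in $D$, let $W$ be the set of all variables of
$\vec Q$, and, with $w$ new, put
\begin{equation} \label{WIT}
\varphi=\vec Q(\exists w/W)\Big(v_k=y\ \land\ \bigwedge_{u\in E}u=w\Big).
\end{equation}
Let $M$ be any structure with two distinct elements $a,b$.

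In $G(\varphi^{y\leftarrow x},M)$, $\eloise$ can copy the value of $v_k$ along
the sequence up to $y$, and choose $a$ everywhere else. This wins, because no
member of the sequence is in $E$.

Suppose she also has a winning strategy in $G(\varphi,M)$. Since $w$ sees
nothing, it receives a constant value $c$. Run through the quantifiers twice,
with $\abelard$ choosing $a$ throughout, except that $v_k=b$ in the second run.
He may go on to pick any conjunct, so all conjuncts hold in both runs. Hence in
both runs the existential variables of $D$ have value $c$; and the universal
ones have value $a$, as $v_k\notin D$. So $y$ receives the same value twice,
whereas $v_k=y$ requires first $a$ and then $b$. Thus $\varphi$ is not true
in $M$.

\medskip\noindent
$\Longrightarrow$) Assume there is no such sequence. Take any sentence
$\varphi=\vec Q\psi$, any $M$, and any strategy $\sigma$ for $\eloise$ in
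$G(\varphi^{y\leftarrow x},M)$. We claim that
\emph{two $\sigma$-plays which agree on $D$ agree on $y$}.

Suppose $p,q$ are a counterexample. They differ on $v_0=x$, the only argument of
$f_y$ outside $D$. Whenever they differ on an existential variable $v_i$, the
function $f_{v_i}$ must have received different inputs, so they differ on some
variable $v_{i+1}$ that $v_i$ sees. Each such step moves to the left in
$\vec Q$, so we eventually reach a universal variable $v_k$. All of
$v_0,\dots,v_k$ precede $y$, and none is in $D$, where $p$ and $q$ agree. Hence
they are all in $Y$, and $v_k,\dots,v_0,y$ is a broken signalling sequence: a
contradiction.

By the claim, there is a function $g:M^D\to M$ such that $p(y)=g(p|_D)$ for all
$\sigma$-plays $p$ (give $g$ a fixed value on the inputs that never occur).
Replacing $f_y$ by $g$ turns $\sigma$ into a strategy $\sigma^*$ for
$G(\varphi,M)$. The strategies $\tau$ of $\abelard$ are the same in the two
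games, and $z_{\sigma\tau}$ obeys both $\sigma^*$ and $\tau$; so
$z_{\sigma^*\tau}=z_{\sigma\tau}$. Conversely, $\eloise$ can use any strategy
for $G(\varphi,M)$ in $G(\varphi^{y\leftarrow x},M)$, by ignoring $x$ when she
chooses $y$. Therefore:
\begin{equation} \label{SAME}
\parbox{0.82\textwidth}{\emph{each strategy of $\eloise$ in either game has a
counterpart in the other game which produces the same play against every
$\tau$.}}
\end{equation}
So each of the two players has a winning strategy in one game exactly when he or
she has one in the other, and $\varphi$ and $\varphi^{y\leftarrow x}$ have the
same truth value in $M$.
\end{proof}

Sentence \eqref{WIT} does not depend on $M$, so we have also proved
\cite[Corollary 4.4]{Bar2012}:

\begin{cor} \label{ALLM}
If $\vec Q$ contains a broken signalling sequence ending in $x,y$, then a single
sentence $\varphi=\vec Q\psi$ of pure equality is not true in any structure with
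two or more elements, although $\varphi^{y\leftarrow x}$ is true in all of them.
\end{cor}

Theorem \ref{THM} remains valid if $\psi$ is required to be quantifier-free. In
\eqref{WIT}, omit $(\exists w/W)$, write $P(u)$ for $u=w$, and interpret $P$ as
$\{a\}$; the proof then applies with $c=a$.

\section{Equilibrium semantics} \label{EQU}

Let $\mu,\nu$ be mixed strategies of $\eloise$ and $\abelard$, that is, discrete
probability distributions on their strategies. Let $U(\mu,\nu)$ be the sum of
$\mu(\sigma)\nu(\tau)$ over the pairs for which $\eloise$ wins $z_{\sigma\tau}$.

\begin{df}
The pair $(\mu,\nu)$ is an \textbf{equilibrium} if
$U(\zeta,\nu)\leq U(\mu,\nu)\leq U(\mu,\xi)$ for all mixed strategies
$\zeta,\xi$; then $U(\mu,\nu)$ is the \textbf{value} of the game. The
declaration $x\in Y$ is \textbf{$\epsilon$-relevant} in $\vec Q$ if, for some
$\varphi=\vec Q\psi$ and $M$, the games $G(\varphi,M)$ and
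$G(\varphi^{y\leftarrow x},M)$ have different values, or only one of them has a
value.
\end{df}

With \eqref{SAME} in hand, mixed strategies are transferred as in
\cite[Theorem 6.6]{Bar2012}.

\begin{teo}[Barbero]
The declaration $x\in Y$ is $\epsilon$-relevant in $\vec Q$ if and only if
$\vec Q$ contains a broken signalling sequence ending in $x,y$.
\end{teo}

\begin{proof}
$\Longleftarrow$) A winning strategy for $\eloise$ gives the game value $1$.
Conversely, if $(\mu,\nu)$ is an equilibrium of value $1$, then $U(\mu,\tau)=1$
for all $\tau$, so any $\sigma$ with $\mu(\sigma)>0$ is winning. Now apply
Corollary \ref{ALLM}.

$\Longrightarrow$) Assume there is no such sequence. Moving the weight of each
strategy to its counterpart in \eqref{SAME} turns a mixed strategy $\mu$ of
$\eloise$ in either game into one, $\mu^*$, in the other, with
$U(\mu^*,\xi)=U(\mu,\xi)$ for all $\xi$. If $(\mu,\nu)$ is an equilibrium of one
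game, then for all $\zeta,\xi$ of the other
\[
U(\zeta,\nu)=U(\zeta^*,\nu)\leq U(\mu,\nu)\leq U(\mu,\xi)=U(\mu^*,\xi).
\]
As $U(\mu,\nu)=U(\mu^*,\nu)$, the pair $(\mu^*,\nu)$ is an equilibrium with the
same value.
\end{proof}

\section{Non-prenex sentences} \label{TREE}

A \textbf{positive initial tree} $T$ is a finite syntactical tree made of
quantifiers, $\land$ and $\lor$, with gaps at its leaves. The definitions of
section \ref{DEFS} apply to $T$ in place of $\vec Q$, with $\varphi$ ranging
over the sentences obtained by filling the gaps with formulas. The following is
\cite[Theorem 7.7]{Bar2012}, from which we also take the way of filling the
gaps.

\begin{teo}[Barbero]
The declaration $x\in Y$ is relevant in $T$ if and only if $T$ contains a broken
signalling sequence ending in $x,y$.
\end{teo}

\begin{proof}
$\Longleftarrow$) Choose a branch $B$ through the quantifier of $y$. Fill its
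gap with the formula that follows $\vec Q$ in \eqref{WIT}, where $W$ is now the
set of variables quantified on $B$. Fill every other gap with
$\exists u(u\neq u)$ if the path to it leaves $B$ at a disjunction, and with
$\exists u(u=u)$ otherwise, taking a new $u$ each time. A player who leaves $B$
loses. So $\eloise$ wins $G(\varphi^{y\leftarrow x},M)$ by staying on $B$ and
playing as in Theorem \ref{THM}. A winning strategy for her in $G(\varphi,M)$
would stay on $B$ as long as $\abelard$ does, and the same two runs would give
the same contradiction.

$\Longrightarrow$) In the proof of Theorem \ref{THM}, state the claim and define
$g$ using only the $\sigma$-plays that reach the quantifier of $y$. These give
values to all variables $u\prec y$, which are the only ones the backward steps
visit. The remaining plays use neither $f_y$ nor $g$, so \eqref{SAME} holds as
before.
\end{proof}

\section{Final remarks}

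The proof explains the shape of the criterion. A broken signalling sequence is
the trace of a disagreement between two plays of one strategy: condition 1 says
that $\abelard$ starts the disagreement, condition 2 that it can propagate, and
condition 3 that it is invisible from $y$. The original argument supplies, in
addition, an expression for $g$ as a composition of the given strategy
functions. Neither the theorem nor its two extensions need more than the
existence of $g$.

\end{document}
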